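\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{All classical solutions of the Toda hierarchy\\ with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for every flow of the two-sided Toda hierarchy, on every time interval, with no hypothesis on the initial Jacobi matrix $J$. For the flow generated by a polynomial $p$, the classical solutions on an interval $I\ni0$ correspond bijectively to the pairs $(\sigma_+,\sigma_-)$ of solutions of the two half-line moment problems that satisfy
\[
\int_\R|\lambda|^ke^{\pm2tp(\lambda)}\sigma_\pm(\mathrm d\lambda)<\infty,
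\qquad k\ge0,\quad t\in I.
\]
Each solution is computed from a Fredholm equation on a bounded interval. When a solution exists, it is unique if and only if $J$ is essentially self-adjoint. In particular we obtain the exact lifespan of every initial datum. The case $p(\lambda)=\lambda$, $I=\R$ is a recent theorem of S.~Zhang.
\end{abstract}

\section{Introduction}
The Toda lattice \cite{To} is the chain of particles governed by
\[
\ddot x_n=e^{x_{n-1}-x_n}-e^{x_n-x_{n+1}},\qquad n\in\Z.
\]
In Flaschka's variables \cite{Fl} $a_n=\frac12e^{(x_n-x_{n+1})/2}$, $b_n=-\frac12\dot x_n$, it reads
\begin{equation}\label{toda}
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2).
\end{equation}
This is the first member of a hierarchy. By a \emph{datum} we mean any sequence $q=\{a_n,b_n\}_{n\in\Z}$ with $a_n>0$ and $b_n\in\R$. Let $J$ be its Jacobi matrix, fix a real polynomial $p$ of degree $d\ge1$, and put $A=p(J)$. The flow generated by $p$ is
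\begin{equation}\label{flow}
\dot a_n=a_n(A_{n+1,n+1}-A_{nn}),\qquad
\dot b_n=2(a_nA_{n,n+1}-a_{n-1}A_{n-1,n}).
\end{equation}
Each right-hand side is a polynomial in finitely many coefficients. The choice $p(\lambda)=\lambda$ gives \eqref{toda}, and $p(\lambda)=\lambda^2$, $b_n\equiv0$ gives the Volterra lattice. A \textbf{classical solution} on an interval $I$ is a family of data $q(t)$, $t\in I$, whose coefficients are $C^1$ and satisfy \eqref{flow}. Intervals have positive length, and derivatives at endpoints are one-sided. Nothing is assumed about the behavior as $n\to\pm\infty$.

For bounded data there is a unique global bounded solution; see \cite[Chapter 12]{Te}. Unbounded data on the half-line were treated by Ifantis and Vlachou \cite{IV1}, who also found explicit solutions that blow up \cite{IV2}. On $\Z$, Aggarwal \cite[Proposition 4.7]{Ag} solved \eqref{toda} for data of size $O(|n|^\alpha)$ with $\alpha<1$. Kotani, Xu and Zhang \cite{KXZ} used Sato--Segal--Wilson theory to construct the flows of degree at most $d$, as continuous global flows, on
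\[
\mathcal Q_d=\Big\{q:\ \int_\R e^{c|\lambda|^d}\sigma^q_\pm(\mathrm d\lambda)<\infty\text{ for all }c>0\Big\}.
\]
Here $\sigma^q_\pm$ are the spectral measures of the half-line restrictions $J_\pm$ of $J$. The work closest to ours is that of Zhang \cite{Zh}. It shows that \eqref{toda} has a classical solution on all of $\R$ exactly when $q\in\mathcal Q_1$, and that this solution is unique and depends continuously on $q$.

These results on $\Z$ concern solutions that exist for all positive and negative times. They leave open which data can be evolved for a finite time or in one direction only, how long such solutions live, and whether they are unique. For $d\ge2$ they also leave open whether $q\in\mathcal Q_d$ is necessary for global existence, and whether global classical solutions are unique. We answer all of these questions.

A \emph{representing measure} of $J_+$ is a probability measure on $\R$ with moments $(J_+^k)_{00}$, $k\ge0$. For $J_-$ the moments are $(J_-^k)_{-1,-1}$. Such measures always exist, but need not be unique. For an interval $I\ni0$, let $\mathcal M_\pm(q,I)$ be the set of representing measures $\sigma_\pm$ of $J_\pm$ such that
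\begin{equation}\label{adm}
\int_\R|\lambda|^ke^{\pm2tp(\lambda)}\sigma_\pm(\mathrm d\lambda)<\infty
\qquad\text{for all }k\ge0,\ t\in I.
\end{equation}
By H\"older's inequality the case $k=0$ suffices, unless $I$ contains one of its nonzero endpoints. The main result is the following classification.

\begin{theorem}\label{main}
Let $q$ be any datum and $I$ any interval containing $0$.
\begin{enumerate}
\item[(i)] Equation \eqref{flow} has a classical solution on $I$ with $q(0)=q$ if and only if $\mathcal M_+(q,I)$ and $\mathcal M_-(q,I)$ are both nonempty.
\item[(ii)] For every such solution, $J_\pm(t)$ are essentially self-adjoint at all interior points $t$ of $I$. Their spectral measures $\sigma_\pm^{q(t)}$ have weak limits $\sigma_\pm$ as $t\to0$. The map $q(\cdot)\mapsto(\sigma_+,\sigma_-)$ is a bijection from the set of these solutions onto $\mathcal M_+(q,I)\times\mathcal M_-(q,I)$.
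\item[(iii)] Let $q_j(\cdot)$ and $q(\cdot)$ be solutions on $I$, with possibly different initial data, and let $\sigma_{j,\pm}$ and $\sigma_\pm$ be their measures from (ii). Suppose that the initial values of $a_{-1}$ converge, that $\sigma_{j,\pm}\to\sigma_\pm$ weakly, and that each integral \eqref{adm} is bounded in $j$. Then every coefficient of $q_j(t)$ converges to that of $q(t)$, uniformly on compact subsets of $I$.
\end{enumerate}
\end{theorem}

The inverse of the bijection is explicit; see \eqref{K}--\eqref{blocks} and \eqref{coef}. The number of solutions is decided by the next theorem.

\begin{theorem}\label{uniq}
Suppose that \eqref{flow} has a classical solution on $I\ni0$ with $q(0)=q$. It is unique if and only if $J$ is essentially self-adjoint on the finitely supported sequences in $\ell^2(\Z)$. Otherwise there is a continuum of solutions.
\end{theorem}

For example, let $J_+$ be bounded and let $J_-$ be the Jacobi matrix of a log-normal law. Then \eqref{toda} has a continuum of solutions on $[0,\infty)$ with this initial datum. When $0$ is an interior time, this cannot happen.

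\begin{corollary}\label{life}
\begin{enumerate}
\item[(i)] A solution with $q(0)=q$ exists on some open interval containing $0$ if and only if $J_\pm$ have representing measures with $\int e^{c|\lambda|^d}\dd\sigma_\pm<\infty$ for some $c>0$. It is then unique, and its largest open interval of existence is the interior of
\[
\Big\{t\in\R:\ \int e^{2tp}\dd\sigma_+^q+\int e^{-2tp}\dd\sigma_-^q<\infty\Big\}.
\]
\item[(ii)] A solution on $\R$ exists if and only if $q\in\mathcal Q_d$. The map $(t,q)\mapsto q(t)$ is continuous from $\R\times\mathcal Q_d$ to $\mathcal Q_d$.
\end{enumerate}
\end{corollary}

Here $q_j\to q$ in $\mathcal Q_d$ means that each coefficient converges and that $\sup_j\int e^{c|\lambda|^d}\dd\sigma_\pm^{q_j}<\infty$ for all $c$. For $d=1$ this is convergence in the metric of \cite{Zh}, by Lemma 7 there, so (ii) contains the main theorem of \cite{Zh}. For $d\ge2$, existence and continuity of a flow on $\mathcal Q_d$ are due to \cite{KXZ}; necessity and uniqueness are new.

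For the Toda lattice itself, solvability can be read from finite sections of $J$.

\begin{corollary}\label{sections}
Let $0<T\le\infty$. Equation \eqref{toda} has a classical solution on $[0,T)$ with $q(0)=q$ if and only if
\[
\sup_{N\ge1}\Big[\big(e^{2tJ_{[0,N]}}\big)_{00}+\big(e^{-2tJ_{[-N,-1]}}\big)_{-1,-1}\Big]<\infty
\qquad\text{for }0<t<T.
\]
Solvability on $[0,T)$ therefore persists if one decreases the $a_n$, decreases the $b_n$ with $n\ge0$, and increases the $b_n$ with $n<0$.
\end{corollary}

The necessity of \eqref{adm} comes from an estimate that holds for every solution.

\begin{theorem}\label{key}
Let $q(t)$ be a classical solution on $[\alpha,\beta]$. On $(\alpha,\beta)$ its coefficients are real analytic and $J_\pm(t)$ are essentially self-adjoint. For every $k\ge0$,
\begin{equation}\label{est}
\sup_{\alpha<t<\beta}\ \sup_{\alpha\le c\le\beta}
\int_\R|\lambda|^ke^{\pm2(c-t)p(\lambda)}\sigma_\pm^{q(t)}(\mathrm d\lambda)<\infty.
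\end{equation}
For $k=0$ the bound depends only on $p$, $\beta-\alpha$, and the supremum norms of a fixed finite set of coefficients.
\end{theorem}

Two ideas in its proof come from \cite{Zh}. One is to transfer positivity of derivatives from finite lattices to infinite ones, which gives analyticity. The other is to follow the half-line measures along the characteristics of a transport equation. The moment comparison in \cite{Zh} uses the signs of the entries of $J$, which $p(J)$ does not share. We replace it by a Caccioppoli-type inequality in time. For existence we prove that a Fredholm determinant does not vanish, as is done in \cite{KXZ}. Our operator is a different one. It acts on the interval $[0,2t]$, and for this reason it needs only the one-sided condition \eqref{adm}.

Section 2 contains the facts we need on moments, finite lattices and the half-line equation. Theorem \ref{key} is proved in Section 3, Theorem \ref{main} and the corollaries in Section 4, and Theorem \ref{uniq} in Section 5.

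To relate the results to growth conditions, note that counting paths gives
\[
(a_0\cdots a_{k-1})^2\le(J_+^{2k})_{00}\le\Big(3\max_{0\le n\le k}(a_n+|b_n|)\Big)^{2k}.
\]
By Corollary \ref{life}, data of size $O(|n|^{1/d})$ therefore have a unique solution near $t=0$. If $a_n/|n|^{1/d}\to\infty$ at one end, there is no solution on any open interval containing $0$. Data of size $o(|n|^{1/d})$ lie in $\mathcal Q_d$ by \cite[Theorem 2]{KXZ}. For a critical example take $b_n=0$, $a_n=|n+1|$ for $n\ne-1$, and any $a_{-1}>0$. Both measures then have density $\frac12\operatorname{sech}(\pi\lambda/2)$, so the solution of \eqref{toda} lives exactly on $(-\pi/4,\pi/4)$.

\subsection*{Index convention}
We set $J_{nn}=b_n$ and $J_{n,n+1}=J_{n+1,n}=a_n$. The half-lines are $\Z_+=\{0,1,\dots\}$ and $\Z_-=\{\dots,-2,-1\}$, with coordinate projections $\Pi_\pm$. The restrictions of $J$ to $\Z_\pm$ and to $[m,n]$ are $J_\pm$ and $J_{[m,n]}$, and $\delta_n$ are the coordinate vectors. Products of banded matrices are taken entry by entry.

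Let $B$ be the skew-symmetric matrix that agrees with $A$ above the diagonal. Since $A+B$ is upper triangular, the symmetric matrix $[B,J]=[A+B,J]$ is tridiagonal. Computing its entries shows that \eqref{flow} is the Lax equation
\begin{equation}\label{lax}
\dot J=[B,J].
\end{equation}
Time reversal replaces $p$ by $-p$. So does the reflection $n\mapsto-1-n$ of the sites, which also exchanges $J_+$ and $J_-$. Statements about negative times or about $J_-$ will be deduced by these symmetries.

\section{Preliminaries}
\subsection{The moment problem}
We use the following classical facts; see \cite{Ak,Si}.

\medskip\noindent(M1) A half-line Jacobi matrix has exactly one representing measure if and only if it is essentially self-adjoint. That measure is then its spectral measure, and is called \emph{determinate}. A measure with $\int e^{c|\lambda|}\dd\sigma<\infty$ for some $c>0$ is determinate.

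\medskip\noindent(M2) A probability measure with finite moments represents exactly one Jacobi matrix, whose size is the cardinality of the support. Each coefficient is a continuous function of finitely many moments. Given representing measures $\sigma_\pm$, let $P_n$ be the orthonormal polynomial of $\sigma_+$ of degree $n$ if $n\ge0$, and that of $\sigma_-$ of degree $-1-n$ if $n<0$. For polynomials $f$,
\begin{equation}\label{calc}
f(J_\pm)_{mn}=\int fP_mP_n\dd\sigma_\pm,\qquad m,n\in\Z_\pm.
\end{equation}
For finite matrices this holds for all functions $f$.

\medskip\noindent(M3) Convergence of all moments to those of a determinate measure implies weak convergence. Suppose that $\mu_j\to\mu$ weakly. If $g$ is continuous and $\sup_j\int|\lambda g|\dd\mu_j<\infty$, then $\int g\dd\mu_j\to\int g\dd\mu$. If $g_j\ge0$ are continuous and $g_j\to g$ locally uniformly, then $\int g\dd\mu\le\liminf\int g_j\dd\mu_j$.

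\medskip\noindent(M4) (Nevanlinna, M.~Riesz.) Call a function \emph{Pick} if it is holomorphic on $\operatorname{Im}z>0$ with nonnegative imaginary part. For an indeterminate moment problem there are real entire functions $\mathsf A,\mathsf B,\mathsf C,\mathsf D$, bounded by $e^{o(|z|)}$, such that $\mathsf{AD}-\mathsf{BC}=1$ and $\mathsf B/\mathsf D$ is a nonconstant Pick function. The formula
\begin{equation}\label{nev}
\int\frac{\sigma(\mathrm d\lambda)}{\lambda-z}
=-\frac{\mathsf A(z)+\mathsf C(z)\psi(z)}{\mathsf B(z)+\mathsf D(z)\psi(z)}
\end{equation}
is a bijection between the solutions $\sigma$ and the Pick functions $\psi$, together with $\psi\equiv\infty$.

\subsection{Finite Jacobi matrices}
We recall the QR solution of the finite flow \cite{Sy,DNT}. Let $J$ be a Jacobi matrix on a finite interval of $\Z$ and let $A=p(J)$. Write $e^{tA}=Q(t)R(t)$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. Put $J(t)=Q^TJQ=RJR^{-1}$, and form $A(t)$ and $B(t)$ from $J(t)$. Differentiation gives $Q^T\dot Q+\dot RR^{-1}=A(t)$. The first term is skew-symmetric and the second is upper triangular, so
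\begin{equation}\label{Rdot}
Q^T\dot Q=-B(t),\qquad \dot R=(A(t)+B(t))R.
\end{equation}
Hence $J(t)$ solves \eqref{lax} for all $t$. The entries $(n+1,n)$ and $(n,n)$ of $J(t)R=RJ$ give
\begin{equation}\label{coef}
a_n(t)=a_n\frac{R_{n+1,n+1}}{R_{nn}},\qquad
b_n(t)=b_n+a_n\frac{R_{n,n+1}}{R_{nn}}-a_{n-1}\frac{R_{n-1,n}}{R_{n-1,n-1}}.
\end{equation}
The leading principal minors of $e^{2tA}=R^TR$ are $\tau_n=\prod_{k\le n}R_{kk}^2$. By \eqref{Rdot} and $\dot A=[B,A]$,
\begin{equation}\label{tau}
(\log\tau_n)'=2\sum_{k\le n}A_{kk}(t),\qquad
(\log\tau_n)''=4\sum_{k\le n<l}A_{kl}(t)^2.
\end{equation}
In particular $\log\tau_n$ is convex, and
\begin{equation}\label{jensen}
\tau_n(t)\ge\exp\Big(2t\sum_{k\le n}A_{kk}(0)\Big).
\end{equation}

\subsection{The equation on a half-line}
A nearest-neighbor path of at most $d$ steps that crosses the bond $\{-1,0\}$ stays in $\Lambda=\{-d,\dots,d-1\}$. Therefore
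\begin{equation}\label{W}
W:=p(J)-p(J_-)\oplus p(J_+)
\end{equation}
vanishes outside $\Lambda\times\Lambda$. Let $B_+$ be the restriction of $B$ to $\Z_+$. For any solution, finite or infinite, restricting \eqref{lax} gives
\begin{equation}\label{half}
\dot J_+=[B_+,J_+]+F_0,\qquad F_0=\Pi_+(B\Pi_-J-J\Pi_-B)\Pi_+.
\end{equation}
The matrix $F_0$ vanishes outside $[0,d-1]^2$.

Now let $q(t)$ be a classical solution on $[\alpha,\beta]$, and fix an integer $r\ge2d$. For each $t$ choose any representing measure $\sigma_t$ of $J_+(t)$, and let $\mathbf P=(P_0,\dots,P_{r-1})^T$ consist of its first orthonormal polynomials. Define a probability measure $\nu_t$ by
\[
\int f\dd\nu_t=\frac1r\int f(p(\lambda))\,|\mathbf P(\lambda)|^2\sigma_t(\mathrm d\lambda).
\]
For polynomial $f$, this integral is smooth in $t$ and independent of the choice of $\sigma_t$, by \eqref{calc}. Write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$.

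\begin{lemma}\label{transport}
For every polynomial $f$ and every $t\in[\alpha,\beta]$,
\begin{equation}\label{ineq}
\Big|\frac{\mathrm d}{\mathrm dt}\int f\dd\nu_t-2\int xf\dd\nu_t\Big|
\le\kappa\Big(\int|f|\dd\nu_t+\iint|f[x,y]|\dd\nu_t\dd\nu_t\Big).
\end{equation}
The constant $\kappa$ depends only on $p$, $r$, and the supremum norms of a finite set of coefficients determined by $d$ and $r$.
\end{lemma}

\begin{proof}
Let $h=p(J_+)$, and let $E$ be the projection onto the sites $0,\dots,r-1$. By \eqref{half}, $\dot h=[B_+,h]+F$, where $F$ is a linear combination of the matrices $J_+^iF_0J_+^j$ with $i+j<d$. Thus $F=EFE$.

Put $C=(B_++h)E$. The matrix $B_++h$ is the restriction of $A+B-W$ to $\Z_+$, and $A+B$ is upper triangular. Hence $C=ECE$. We have $B_+E=C-hE$ and $EB_+=Eh-C^T$. Consequently $M_k=Eh^kE$ satisfies
\[
\dot M_k=2M_{k+1}-C^TM_k-M_kC+\sum_{i+j=k-1}M_iFM_j.
\]
By \eqref{calc}, $M_k=\int p^k\mathbf P\mathbf P^T\dd\sigma_t$. Taking traces and linear combinations, we find that $r$ times the expression between the bars on the left of \eqref{ineq} equals
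\begin{multline*}
-2\int f(p)\langle\mathbf P,C\mathbf P\rangle\dd\sigma_t\\
+\iint f[p(\lambda),p(\mu)]\,\langle\mathbf P(\lambda),F\mathbf P(\mu)\rangle
\langle\mathbf P(\lambda),\mathbf P(\mu)\rangle\,\sigma_t(\mathrm d\lambda)\sigma_t(\mathrm d\mu).
\end{multline*}
This gives \eqref{ineq} with $\kappa=\sup_t(2\|C\|+r\|F\|)$.
\end{proof}

\section{Exponential integrability and analyticity}
In this section $q(t)$ is a classical solution on $[\alpha,\beta]$, and $\nu_t$ is as above. We first obtain some exponential moment at each interior time, and then improve it to the full range in \eqref{est}.

\begin{lemma}\label{cacc}
For every compact interval $I_0\subset(\alpha,\beta)$ there is $\varepsilon>0$ such that $\sup_{t\in I_0}\int e^{\varepsilon|x|}\dd\nu_t<\infty$. In particular $J_+(t)$ is essentially self-adjoint for $\alpha<t<\beta$.
\end{lemma}

\begin{proof}
Put $\phi_k(t)=\int x^k\dd\nu_t$. The constants $c_i$ below are independent of $n\ge1$. We have $\int|x|^{2n-1}\dd\nu_t\le\sqrt{\phi_{2n}\phi_{2n-2}}$. For $f=x^{2n-1}$ we also have $|f[x,y]|\le2n(x^{2n-2}+y^{2n-2})$. So \eqref{ineq} yields
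\[
2\phi_{2n}\le\dot\phi_{2n-1}+\kappa\sqrt{\phi_{2n}\phi_{2n-2}}+4n\kappa\phi_{2n-2}.
\]
Let $\chi(t)=\sin\frac{\pi(t-\alpha)}{\beta-\alpha}$ and $X_n=\int_\alpha^\beta\chi^{2n}\phi_{2n}\dd t$. Multiply by $\chi^{2n}$, integrate the derivative by parts, and apply the Cauchy--Schwarz inequality. The result is
\[
2X_n\le c_1n\big(\sqrt{X_nX_{n-1}}+X_{n-1}\big).
\]
Hence $X_n\le c_2n^2X_{n-1}$, and $X_n\le c_2^n(n!)^2X_0$.

Next take $f=x^{2n}$ in \eqref{ineq}, and use $|x|^i\le1+x^{2n+2}$ for $0\le i\le2n+2$. This gives $|\dot\phi_{2n}|\le c_3n(1+\phi_{2n+2})$. Since $\chi$ has a positive minimum on $I_0$,
\[
\sup_{I_0}\phi_{2n}\le\frac1{|I_0|}\int_{I_0}\phi_{2n}\dd t+\int_{I_0}|\dot\phi_{2n}|\dd t\le c_4^n(2n)!.
\]
Summing the series of $\cosh\varepsilon x$ proves the first assertion. As $|\mathbf P|\ge P_0=1$, it follows that $\int e^{\varepsilon|p|}\dd\sigma_t<\infty$. Now (M1) gives the second assertion.
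\end{proof}

The next argument extends that of \cite[Section 3]{Zh}. For general $p$ we need more than the leading minors in order to reach the $b_n$.

\begin{lemma}\label{analytic}
The coefficients of $q(t)$ are real analytic on $(\alpha,\beta)$. Two classical solutions on an interval that agree at one interior time are identical.
\end{lemma}

\begin{proof}
We use Bernstein's theorem \cite{Be} that a smooth function $f$ on an open interval is analytic if $f^{(2m)}\ge0$ for all $m\ge0$. (Taylor's formula gives $2f^{(2m)}(t)s^{2m}/(2m)!\le f(t+s)+f(t-s)$, and the odd derivatives are bounded by interpolation.)

Fix $n$. Let $\theta>0$ and the $2\times2$ matrix $U$ solve
\[
(\log\theta)''=4\sum_{k<n\le l}A_{kl}^2,\qquad
\dot U=\begin{pmatrix}A_{nn}&2A_{n,n+1}\\0&A_{n+1,n+1}\end{pmatrix}U,\quad U(\alpha)=1.
\]
We claim that $\theta$ and $\theta|Uv|^2$, for $v\in\R^2$, have nonnegative even derivatives.

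Fix $t_0$ and $m$. Start the finite flow from $J_{[-N,N]}(t_0)$, call its time $s$, and mark its quantities by hats. Let $\widehat U$ be the block of $\widehat R$ on the sites $n,n+1$, and put $w=U(t_0)v$. Each time derivative of a coefficient is a polynomial in finitely many coefficients. Hence, for large $N$, \eqref{Rdot} and \eqref{tau} show that
\[
\theta(t_0+s)=\theta(t_0)e^{\gamma s}\widehat\tau_{n-1}(s)+O(s^{2m+1}),\qquad
U(t_0+s)v=\widehat U(s)w+O(s^{2m+1})
\]
for some real $\gamma$. By the QR factorization,
\[
\widehat\tau_{n-1}(s)=\big|e^{s\widehat A}\delta_{-N}\wedge\dots\wedge e^{s\widehat A}\delta_{n-1}\big|^2.
\]
The function $\widehat\tau_{n-1}|\widehat Uw|^2$ is given by the same expression with the additional factor $e^{s\widehat A}(w_1\delta_n+w_2\delta_{n+1})$. Expanding in wedge products of orthonormal eigenvectors of $\widehat A$, we see that both are sums of real exponentials in $s$ with nonnegative coefficients. This remains true after multiplication by $e^{\gamma s}$, and the claim follows.

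Thus $U^TU$ is analytic. So are its Cholesky factor $U$ and the matrix $\dot UU^{-1}$. Hence $A_{nn}$ and $A_{n,n+1}$ are analytic for every $n$, and \eqref{flow} gives the same for $a_n$ and then for $b_n$. Finally, two solutions that agree at an interior time have the same Taylor series there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemmas \ref{cacc} and \ref{analytic} and reflection, only \eqref{est} for $\sigma_+$ remains.

\medskip\noindent\textit{1. More test functions.}
Let $f\in C^1(\R)$ have bounded derivative, and take $I_0,\varepsilon$ as in Lemma \ref{cacc}. The functions $x^ke^{-\varepsilon|x|/2}$ span a dense subspace of $C_0(\R)$. Indeed, if a finite signed measure $\mu$ annihilates them, then the Fourier transform of $e^{-\varepsilon|x|/2}\mu$ is analytic in a strip and flat at $0$, so $\mu=0$.

We can therefore choose polynomials $f_j$ with $f_j(0)=f(0)$ and $|f_j'-f'|\le o(1)e^{\varepsilon|x|/2}$. Then
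\[
|f_j-f|\le o(1)e^{\varepsilon|x|/2},\qquad
|(f_j-f)[x,y]|\le o(1)\big(e^{\varepsilon|x|/2}+e^{\varepsilon|y|/2}\big).
\]
Applying \eqref{ineq} to $f_j-f_l$ shows that $\int f_j\dd\nu_t$ converges in $C^1(I_0)$. So $\int f\dd\nu_t$ is $C^1$ on $(\alpha,\beta)$ and satisfies \eqref{ineq} there, with the same $\kappa$.

\medskip\noindent\textit{2. Transport of an exponential weight.}
Fix $c\in(\alpha,\beta)$ and $\eta>0$. Put $L=2(\beta-\alpha)+1$ and
\[
f_s(x)=\frac{e^{2(c-s)x}}{1+\eta\cosh Lx},\qquad Z(t)=\int f_t\dd\nu_t.
\]
Step 1 applies to $f_s$ and to $xf_s$. Since $|\partial_x\log f_s|\le2L$, we have
\[
|f_s[x,y]|\le2L\,(f_s(x)+f_s(y)).
\]
The derivative $\partial_s\int f_s\dd\nu_t=-2\int xf_s\dd\nu_t$ is jointly continuous in $(s,t)$, so the chain rule applies to $Z$. This derivative cancels the term $2\int xf\dd\nu_t$ in \eqref{ineq}, and we get $|\dot Z|\le\kappa(1+4L)Z$. Also $Z(c)\le1$. Letting $\eta\downarrow0$ gives
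\[
\frac1r\int e^{2(c-t)p}\,|\mathbf P|^2\dd\sigma_+^{q(t)}\le e^{\kappa(1+4L)(\beta-\alpha)},\qquad\alpha<t<\beta.
\]
Fatou's lemma extends this to $c=\alpha$ and $c=\beta$.

For $k=0$, take $r=2d$ and use $|\mathbf P|\ge1$. For general $k$, expand $\lambda^{r-1}$ in $P_0,\dots,P_{r-1}$ to obtain $\lambda^{2r-2}\le(J_+(t)^{2r-2})_{00}|\mathbf P(\lambda)|^2$. The moment in this inequality is bounded on $[\alpha,\beta]$, and $r$ can be taken arbitrarily large.
\end{proof}

\section{Existence and well-posedness}
Fix $0<T<\infty$. A \emph{$T$-triple} $\omega=(\sigma_-,a,\sigma_+)$ consists of a number $a>0$ and two probability measures with
\begin{equation}\label{triple}
\int|\lambda|^k\big(1+e^{\pm2Tp}\big)\dd\sigma_\pm<\infty,\qquad k\ge0.
\end{equation}
We consider \emph{infinite} triples, where both supports are infinite, and \emph{finite} ones, where both are finite with at least $d$ points. By (M2), a triple determines a Jacobi matrix $J$ with $a_{-1}=a$ whose halves are represented by $\sigma_\pm$. We write $\omega_j\to\omega$ if the numbers $a$ converge, the measures converge weakly, and each integral \eqref{triple} is bounded in $j$.

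For $0\le s\le2T$ define matrices $g_\pm(s)$ by
\[
g_\pm(s)_{mn}=\int e^{\pm sp}P_mP_n\dd\sigma_\pm\qquad(m,n\in\Z_\pm),
\]
with all other entries zero. Let $W$ be as in \eqref{W}, and let $\Pi_\Lambda$ be the projection onto the sites of $\Lambda$. For $0\le t\le T$, define a Hilbert--Schmidt operator on $L^2([0,2t];\R^\Lambda)$ by
\begin{equation}\label{K}
(K_tu)(s)=\Pi_\Lambda\Big(\int_0^sg_+(s-s')Wu(s')\dd s'-\int_s^{2t}g_-(s'-s)Wu(s')\dd s'\Big).
\end{equation}
When $1-K_t$ is invertible, define a matrix $S=S(t)$ by
\begin{equation}\label{S}
\begin{aligned}
S\delta_n&=(g_+(2t)+g_-(2t))\delta_n+\int_0^{2t}\big(g_+(2t-s)-g_-(s)\big)Wu_n(s)\dd s,\\
u_n&=(1-K_t)^{-1}\big[s\mapsto\Pi_\Lambda(g_+(s)+g_-(2t-s))\delta_n\big].
\end{aligned}
\end{equation}
Each entry of $S$ involves only finitely many entries of $g_\pm$.

Given $m\ge1$, the subscripts $--$, $-+$, $++$ will denote the blocks of a matrix with respect to the index sets $[-m,-1]$ and $[0,m-1]$. We will recover the triangular factor $R(t)$ from
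\begin{equation}\label{blocks}
S_{++}=R_{++}^TR_{++},\qquad S_{--}=(R_{--}^TR_{--})^{-1},\qquad S_{-+}=-R_{--}^{-1}R_{-+}.
\end{equation}
Recall that the regularized determinant ${\det}_2(1-K)$ is continuous in the Hilbert--Schmidt norm, and is nonzero exactly when $1-K$ is invertible \cite[Chapter 9]{Si2}.

\begin{lemma}\label{finite}
Let $\omega$ be a finite $T$-triple, let $A=p(J)$, and let $R(t)$ be as in Section 2.2. For $0\le t\le T$,
\begin{equation}\label{det}
{\det}_2(1-K_t)=\tau_{-1}(t)\exp\Big(-2t\sum_{k<0}A_{kk}\Big)\ge1.
\end{equation}
If the lattice contains $[-m,m-1]$, then \eqref{blocks} holds and
\begin{equation}\label{lower}
\det S_{\pm\pm}\ge\frac{\exp(\pm2t\tr A_{\pm\pm})}{{\det}_2(1-K_t)}.
\end{equation}
\end{lemma}

The equality in \eqref{det} is an instance of the classical evaluation of determinants of semi-separable kernels \cite{GGK}. We include the short proof.

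\begin{proof}
Put $\ell=2t$ and $A_\epsilon=p(J_-)\oplus p(J_+)+\epsilon W$ for $0\le\epsilon\le1$. The restriction $G_\epsilon$ of $e^{\ell A_\epsilon}$ to the negative sites is positive definite. Hence the problem
\[
u'=A_\epsilon u+f,\qquad\Pi_+u(0)=0,\quad\Pi_-u(\ell)=0
\]
has a unique solution $u=\Gamma_\epsilon f$. The kernel of $\Gamma_\epsilon$ is
\[
\mathbf 1_{s>s'}e^{(s-s')A_\epsilon}-Y_\epsilon(s,s'),\qquad
Y_\epsilon(s,s')=e^{sA_\epsilon}\Pi_-G_\epsilon^{-1}\Pi_-e^{(\ell-s')A_\epsilon}.
\]
By \eqref{calc}, $K_t=\Pi_\Lambda\Gamma_0W$. The identities $\Gamma_\epsilon-\Gamma_0=\epsilon\Gamma_0W\Gamma_\epsilon=\epsilon\Gamma_\epsilon W\Gamma_0$ show that $1-\epsilon K_t$ is invertible and that
\[
\epsilon K_t^2(1-\epsilon K_t)^{-1}=\Pi_\Lambda(\Gamma_\epsilon-\Gamma_0)W.
\]
This operator is of trace class and has a continuous kernel, so its trace is the integral over the diagonal. Therefore
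\begin{align*}
\partial_\epsilon\log{\det}_2(1-\epsilon K_t)
&=-\tr\big(\epsilon K_t^2(1-\epsilon K_t)^{-1}\big)\\
&=\int_0^\ell\tr\big((Y_\epsilon(s,s)-\Pi_-)W\big)\dd s\\
&=\partial_\epsilon\log\det G_\epsilon-\ell\tr(\Pi_-W).
\end{align*}
The last step is Duhamel's formula for $\partial_\epsilon e^{\ell A_\epsilon}$. Now integrate over $\epsilon$, using $\det G_1=\tau_{-1}(t)$ and $\det G_0=e^{\ell\tr(\Pi_-A_0)}$. Together with \eqref{jensen}, this proves \eqref{det}.

Next let $u$ solve $u'=Au$ with $\Pi_+u(0)=\Pi_+\delta_n$ and $\Pi_-u(\ell)=\Pi_-\delta_n$. Then
\[
u(s)=(g_+(s)+g_-(\ell-s))\delta_n+(\Gamma_0Wu)(s).
\]
Thus $\Pi_\Lambda u=u_n$, and \eqref{S} says that $S\delta_n=\Pi_+u(\ell)+\Pi_-u(0)$. Solving $u(\ell)=R^TRu(0)$ for these two components gives \eqref{blocks} with blocks indexed by all negative and all nonnegative sites. Since $R$ is upper triangular, these identities restrict to $[-m,-1]$ and $[0,m-1]$.

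Finally, $\det S_{++}=\tau_{m-1}/\tau_{-1}$ and $\det S_{--}=\tau_{-m-1}/\tau_{-1}$. So \eqref{lower} follows from \eqref{jensen} and \eqref{det}.
\end{proof}

\begin{lemma}\label{construct}
Let $\omega$ be an infinite $T$-triple with matrix $J$.
\begin{enumerate}
\item[(a)] Formulas \eqref{K}--\eqref{blocks} and \eqref{coef} define a classical solution $q^\omega(t)$ on $[0,T]$ that starts from $J$.
\item[(b)] If finite or infinite $T$-triples $\omega_j$ converge to $\omega$, then each coefficient of the corresponding solutions converges to that of $q^\omega$, uniformly on $[0,T]$.
\item[(c)] $\sigma_\pm^{q^\omega(t)}\to\sigma_\pm$ weakly as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1. Finite approximations exist.}
Let $\pi_j(\lambda)$ be the point of $j^{-1}\Z\cap[-j,j]$ that lies between $0$ and $\lambda$ and is nearest to $\lambda$. Then
\[
\pi_j(\lambda)\to\lambda,\qquad|\pi_j(\lambda)|\le|\lambda|,\qquad
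\pm p(\pi_j(\lambda))\le\max\{\pm p(\lambda),c\},
\]
where $c$ bounds $|p|$ at $0$ and at its real critical points. The images of $\sigma_\pm$ under $\pi_j$ therefore give, for large $j$, finite triples that converge to $\omega$.

\medskip\noindent\textit{2. Passage to the limit.}
Let $\omega_j\to\omega$ be any convergent sequence. By (M3), the integrals $\int\lambda^ke^{\pm sp}\dd\sigma_{j,\pm}$ converge for $0\le s\le2T$. The convergence is uniform in $s$, because their $s$-derivatives are uniformly bounded. By (M2), the initial coefficients, the polynomials $P_n$ and the matrix $W$ converge. Hence each entry of $g_\pm$ converges uniformly.

Extend the kernels by zero, so that all operators act on $L^2([0,2T];\R^\Lambda)$. Then $t\mapsto K_t$ is continuous, and $K_t^{(j)}\to K_t$ uniformly in $t$, both in the Hilbert--Schmidt norm.

Applied to the sequence of Step 1, \eqref{det} gives ${\det}_2(1-K_t)\ge1$. So $(1-K_t)^{-1}$ exists, and it is bounded uniformly on $[0,T]$ by continuity. It follows, for any sequence $\omega_j\to\omega$, that $S^{(j)}(t)\to S(t)$ entrywise and uniformly in $t$.

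Using the finite sequence again, we see that $S(t)$ is continuous, and that its blocks $S_{\pm\pm}(t)$ are positive semidefinite and satisfy \eqref{lower}. They are therefore positive definite. For such blocks, \eqref{blocks} has a unique upper triangular solution $R$ on $[-m,m-1]$ with positive diagonal, and this solution depends continuously on $S$. The solutions for different $m$ are consistent, since this is so for finite triples.

Thus the entries of $R$ and the coefficients \eqref{coef} converge uniformly along any sequence $\omega_j\to\omega$, and $a_n(t)>0$. For fixed $n$ and large $j$, the finite solutions satisfy \eqref{flow} at the site $n$. Its integrated form passes to the limit. This proves (a) and (b).

\medskip\noindent\textit{3. The initial measures.}
For a finite solution, \eqref{half} and Duhamel's formula give
\[
\big|\partial_t(e^{i\xi J_+(t)})_{00}\big|\le2|B_+\delta_0|+|\xi|\,\|F_0\|,\qquad\xi\in\R.
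\]
Along the sequence of Step 1, the right-hand side is at most $c'(1+|\xi|)$ on $[0,T]$, by (b). For $0<t<T$ the measure $\sigma_+^{q^\omega(t)}$ is determinate, by Theorem \ref{key}. By (b) and (M3), it is the weak limit of the spectral measures of the finite solutions at time $t$. Hence
\[
\Big|\int e^{i\xi\lambda}\dd\sigma_+^{q^\omega(t)}-\int e^{i\xi\lambda}\dd\sigma_+\Big|\le c'(1+|\xi|)\,t.
\]
L\'evy's continuity theorem and reflection give (c).
\end{proof}

Note that the formula for $q^\omega(t)$ does not depend on the choice of $T\ge t$.

\begin{proof}[Proof of Theorem \ref{main}]
Essential self-adjointness at interior times is part of Theorem \ref{key}.

\medskip\noindent\textit{1. The interval $I=[0,T]$.}
Each pair in $\mathcal M_+(q,I)\times\mathcal M_-(q,I)$ forms a $T$-triple $\omega$ with $a=a_{-1}$. By Lemma \ref{construct}, $q^\omega$ is a solution with initial datum $q$, and the limits of its spectral measures are the given pair. It remains to show that every solution has this form.

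Let $q(t)$ be a solution on $[0,T]$ with $q(0)=q$. As $t\downarrow0$, the moments of $\sigma_\pm^{q(t)}$ converge to those of $J_\pm$. So there are $t_j\downarrow0$ along which these measures converge weakly to representing measures $\sigma_\pm$ of $J_\pm$. By \eqref{est} and (M3), $\sigma_\pm\in\mathcal M_\pm(q,I)$. Put
\[
\omega=(\sigma_-,a_{-1}(0),\sigma_+),\qquad
\omega_j=\big(\sigma_-^{q(t_j)},a_{-1}(t_j),\sigma_+^{q(t_j)}\big).
\]
Fix $0<T'<T$, and take $j$ so large that $t_j+T'<T$. By \eqref{est} with $c=t_j$ and $c=t_j+T'$, the $\omega_j$ are $T'$-triples that converge to $\omega$.

By \eqref{est} with $c=0$, each $\omega_j$ is also a $t_j$-triple for the polynomial $-p$. Lemma \ref{construct} and time reversal therefore extend $q^{\omega_j}$ to a solution on $[-t_j,T']$. The two pieces join in a $C^1$ way, because both satisfy \eqref{flow} at $0$. This solution agrees with $q(t_j+\cdot)$ at the interior time $0$. By Lemma \ref{analytic},
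\[
q(t_j+t)=q^{\omega_j}(t),\qquad0\le t\le T'.
\]
Let $j\to\infty$ and use Lemma \ref{construct}(b), and then let $T'\uparrow T$. We obtain $q(t)=q^\omega(t)$ on $[0,T]$.

\medskip\noindent\textit{2. General intervals.}
If $0$ is the left endpoint of $I$, exhaust $I$ by intervals $[0,T]$. If $0$ is the right endpoint, reverse time.

Suppose that $0$ is an interior point. A pair in $\mathcal M_+(q,I)\times\mathcal M_-(q,I)$ gives a forward and a backward solution, and these join to a solution on $I$. Conversely, a solution on $I$ is unique by Lemma \ref{analytic}. Its forward and backward parts give the same pair of measures, since $J_\pm(0)$ are essentially self-adjoint. That pair therefore satisfies \eqref{adm} on all of $I$, and it is the only pair of representing measures.

This proves (ii), and hence (i). Part (iii) is Lemma \ref{construct}(b), applied in each direction of time.
\end{proof}

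\begin{proof}[Proof of Corollary \ref{life}]
The functions $|p(\lambda)|$ and $|\lambda|^d$ are comparable at infinity. So (i) and the first assertion of (ii) follow from Theorem \ref{main} and (M1). By translation in time, a global solution stays in $\mathcal Q_d$.

Let $q_j\to q$ in $\mathcal Q_d$ and $t_j\to t$. By (M3) and Theorem \ref{main}(iii), the coefficients of $q_j(\cdot)$ converge locally uniformly on $\R$. In particular $q_j(t_j)\to q(t)$ coefficientwise. Theorem \ref{key} with $k=0$, applied on arbitrarily long intervals, bounds $\int e^{c|p|}\dd\sigma_\pm^{q_j(t_j)}$ uniformly in $j$ for each $c$. Hence $q_j(t_j)\to q(t)$ in $\mathcal Q_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sections}]
The spectral measure $\mu_N$ of $J_{[0,N]}$ at $\delta_0$ has $N+1$ atoms, and its moments agree with those of $J_+$ up to order $2N+1$. Consider the Hermite interpolant of $e^{2t\lambda}$ with double nodes at these atoms. It has degree at most $2N+1$. It lies below $e^{2t\lambda}$, because the derivative of $e^{2t\lambda}$ of order $2N+2$ is positive. This gives the classical inequality for Gauss quadrature,
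\[
\big(e^{2tJ_{[0,N]}}\big)_{00}=\int e^{2t\lambda}\dd\mu_N\le\int e^{2t\lambda}\dd\sigma_+,
\]
for every representing measure $\sigma_+$. Conversely, suppose that the left-hand side is bounded in $N$ for each $0<t<T$. By (M3), any weak limit point of $\mu_N$ then lies in $\mathcal M_+(q,[0,T))$. The left half-line is treated in the same way, and Theorem \ref{main}(i) gives the criterion.

On matrices with nonnegative off-diagonal entries, the exponential is entrywise monotone. Apply this to $J_{[0,N]}$, and to $-J_{[-N,-1]}$ conjugated by $\operatorname{diag}((-1)^n)$, to get the last assertion.
\end{proof}

\section{Non-uniqueness}
By Theorem \ref{main}, uniqueness is now a question about moment problems. We must show that \eqref{adm} never singles out one solution of an indeterminate problem.

\begin{lemma}\label{second}
Let $\sigma$ be an indeterminate probability measure. There is a measure $\sigma'\ne\sigma$ with the same moments and the following property. Whenever $t>0$ and $e^{2tp}\sigma$ has finite moments of all orders, so does $e^{2tp}\sigma'$.
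\end{lemma}

\begin{proof}
We may assume that such a $t$ exists. We fix one, but the measure $\sigma'$ will not depend on it. If $p$ is bounded above, any other solution of the moment problem will do. If $p\to+\infty$ at both ends, then $\sigma$ is determinate by (M1), which is excluded. So $d$ is odd. After the change $\lambda\mapsto-\lambda$ if necessary, $p$ has positive leading coefficient. Only the right tail of $\sigma'$ then has to be controlled.

\medskip\noindent\textit{1. Choice of $\sigma'$.}
Let $m$ be the Stieltjes transform \eqref{nev} of $\sigma$, with parameter $\psi$. The substitution $(\mathsf A,\mathsf B,\mathsf C,\mathsf D,\psi)\mapsto(-\mathsf C,-\mathsf D,\mathsf A,\mathsf B,-1/\psi)$ preserves everything stated in (M4). So we may assume that $\psi\not\equiv\infty$.

Let $\sigma'\neq\sigma$ be the solution with parameter $\psi(z)-1/z$, and let $\widetilde m$ be its Stieltjes transform. Put
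\[
\gamma=\mathsf Dm+\mathsf C=\frac{-1}{\mathsf B+\mathsf D\psi},\qquad
w=\mathsf D\gamma=\frac{-1}{\mathsf B/\mathsf D+\psi}.
\]
From \eqref{nev} and $\mathsf{AD}-\mathsf{BC}=1$ we get
\begin{equation}\label{krein}
\widetilde m=m-\frac{\gamma^2}{z+w}.
\end{equation}
The function $w=\mathsf D^2m+\mathsf{CD}$ is Pick. By Stieltjes inversion, its Herglotz representation is
\begin{equation}\label{herg}
w(z)=c_0+c_1z+\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)\mathsf D(\lambda)^2\sigma(\mathrm d\lambda),
\end{equation}
where $c_0\in\R$, $c_1\ge0$ and $\int\mathsf D^2(1+\lambda^2)^{-1}\dd\sigma<\infty$.

\medskip\noindent\textit{2. Localization.}
Let $X$ be a large integer and let $\Delta=[X-3,X+3]$. The hypothesis on $\sigma$ and the bound $|\mathsf D(z)|\le e^{o(|z|)}$ give
\begin{equation}\label{tail}
\sigma(\Delta)=O\big(e^{-2tp(X-3)}\big),\qquad\int_0^\infty\mathsf D^2\dd\sigma<\infty.
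\end{equation}
Let $m_1$ be the Stieltjes transform of $\sigma|_\Delta$, and put
\[
m_0=m-m_1,\qquad\gamma_0=\mathsf Dm_0+\mathsf C,\qquad
u=z+\mathsf D\gamma_0=z+w-\mathsf D^2m_1.
\]
These three functions are holomorphic in the disc $|z-X|<3$ and real on its real diameter.

Insert \eqref{herg} in the last expression for $u$, and let $|z-X|\le2$. The integral over $\lambda<0$ is $o(X)$, by dominated convergence. The integral over $[0,\infty)\setminus\Delta$ is $O(1)$, by \eqref{tail}. The integral over $\Delta$ combines with $-\mathsf D^2m_1$ to give
\[
\int_\Delta\Big(\frac{\mathsf D(\lambda)^2-\mathsf D(z)^2}{\lambda-z}-\frac{\lambda\mathsf D(\lambda)^2}{1+\lambda^2}\Big)\sigma(\mathrm d\lambda),
\]
whose modulus is at most $e^{o(X)}\sigma(\Delta)=o(1)$. Thus $u=(1+c_1+o(1))z$. In particular $|z/u|\le2$ on $|z-X|\le2$ for large $X$.

Substitute $\gamma=\gamma_0+\mathsf Dm_1$ and $z+w=u+\mathsf D^2m_1$ in \eqref{krein}, and use $u-\mathsf D\gamma_0=z$. This gives
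\begin{equation}\label{split}
\begin{aligned}
\widetilde m&=\Big(m_0-\frac{\gamma_0^2}u\Big)+\frac{z^2m_1}{u(z+w)}\\
&=\Big(m_0-\frac{\gamma_0^2}u\Big)+\frac{z^2}{u^2}m_1-\frac{z^2\mathsf D^2m_1^2}{u^2(z+w)}.
\end{aligned}
\end{equation}

\medskip\noindent\textit{3. The tail of $\sigma'$.}
Let $0\le f\in C_c^\infty(X-1,X+1)$. We compute
\[
\int f\dd\sigma'=\lim_{y\downarrow0}\frac1\pi\int f(x)\operatorname{Im}\widetilde m(x+iy)\dd x
\]
from the second line of \eqref{split}. The first term contributes nothing. The second contributes $\int f(\lambda)(\lambda/u(\lambda))^2\dd\sigma\le4\int f\dd\sigma$.

On the rectangle $|x-X|<1$, $0<y<1$, we have $|z+w|\ge y$ and $|m_1|\le\sigma(\Delta)/y$. The third term is therefore bounded there by $e^{o(X)}\sigma(\Delta)^2y^{-3}$. Its fourfold primitive based at $X+i/2$ is bounded on the rectangle by $e^{o(X)}\sigma(\Delta)^2$. Integrating by parts four times, we obtain
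\begin{equation}\label{compare}
\int f\dd\sigma'\le4\int f\dd\sigma+e^{o(X)}\sigma(\Delta)^2\|f\|_{C^4}.
\end{equation}

Choose $0\le\zeta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and apply \eqref{compare} to $f(\lambda)=\zeta(\lambda-X)\lambda^ke^{2tp(\lambda)}$. The first terms on the right are summable over $X$, by hypothesis. By \eqref{tail}, the second term is at most
\[
\exp\big(2tp(X+1)-4tp(X-3)+o(X)\big)=\exp\big(-(2t+o(1))p(X)\big),
\]
which is also summable. Hence $\int|\lambda|^ke^{2tp}\dd\sigma'<\infty$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
The matrix $J-J_-\oplus J_+$ is bounded, so $J$ is essentially self-adjoint exactly when both $J_+$ and $J_-$ are. In that case each of $\mathcal M_\pm(q,I)$ has a single element, and Theorem \ref{main} gives uniqueness.

Otherwise $0$ is an endpoint of $I$, by Theorem \ref{key}. By the two symmetries we may assume that $I\subset[0,\infty)$ and that $J_+$ is not essentially self-adjoint. Both sets $\mathcal M_\pm(q,I)$ are nonempty. By Lemma \ref{second}, $\mathcal M_+(q,I)$ has at least two elements. It is convex, so it contains a segment. Theorem \ref{main}(ii) turns this segment into a continuum of distinct solutions.
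\end{proof}

\end{document}
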